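\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\BP}{\textup{\textsc{$k$-Bin Packing}}}
\newcommand{\VP}{\textup{\textsc{Vector Partition}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Short Proof of the Tight ETH-based Lower Bound\\ for Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bin Packing asks whether $n$ given integers fit into $k$ bins of capacity $T$. For fixed $k$, dynamic programming decides this in time $\Oh(nT^{k-1})$. Bringmann, D\"urr, and W\k{e}grzycki recently showed that time $2^{o(n)}T^{o(k)}$ is impossible under the Exponential Time Hypothesis (ETH), using gadgets that pass truth values between bins.

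We give a simpler proof of their theorem. We take a textbook encoding of 3-SAT by $0/1$-vectors and observe that the vectors \emph{left out} of a solution can be split into $k-1$ parts whose sums are known in advance and have small support. A single linear map then turns all vectors into short integers without changing the set of solutions. The only result used without proof is the Sparsification Lemma.
\end{abstract}

\section{Introduction}

An instance of \BP{} consists of a set of $n$ positive integers, called items, and a capacity~$T$. The question is whether the items can be distributed over $k$ bins so that no bin receives a total of more than $T$. The number of bins $k\ge 2$ is fixed. The problem can be solved in time $\Oh(nT^{k-1})$~\cite{Rothkopf,LM}, and also in time $2^n$ times a polynomial in the input length~\cite{BHK}.

\subsection{Lower Bounds for Bin Packing}

Jansen, Kratsch, Marx, and Schlotter~\cite{JKMS} excluded time $(nT)^{o(k/\log k)}$ under ETH and asked whether the logarithm can be removed. Chen, Jansen, and Zhang~\cite{CJZ} studied the same problem as makespan scheduling. They reduced 3-SAT instances of size $M$ to capacity $2^{(M/k)\log^{\Oh(1)}k}$, which also loses logarithmic factors. The gap was closed by Bringmann, D\"urr, and W\k{e}grzycki, whose theorem we reprove, with its quantifiers spelled out.

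\begin{theorem}[{\cite[Theorem 1.1]{BDW}}]\label{thm:main}
If ETH holds, then there is a constant $\delta>0$ such that, for every $k\ge2$, no algorithm solves \BP{} in time $\Oh(2^{\delta n}T^{\delta k})$. In particular, ETH excludes time $2^{o(n)}T^{o(k)}$.
\end{theorem}

As in~\cite{BDW}, the items are pairwise distinct, all bins have the same capacity, and the reduction is deterministic. We know of no earlier proof other than the original one, and Table~\ref{tab:compare} compares it with ours. The further results of~\cite{BDW}, notably the SETH-based bounds for scheduling and the equivalences between variants of Bin Packing, are not treated here.

\begin{table}[t]
\centering\small
\begin{tabularx}{\textwidth}{@{}l >{\raggedright\arraybackslash}X >{\raggedright\arraybackslash}X@{}}
\toprule
 & Proof in \cite[Sections 4 and 8]{BDW} & This proof\\
\midrule
Items and targets & specified on four kinds of bit blocks, plus padding & images of vectors under the linear map~\eqref{eq:h}\\\addlinespace
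Counters & one per clause group and one per pair of groups & one per clause group\\\addlinespace
Consistency & two equality gadgets, for use inside a bin and across bins & one unit vector per conflict, no case distinction\\\addlinespace
Soundness & locate the items, exclude carries by induction, argue by parity & uniqueness of digit expansions\\\addlinespace
Passing to \BP & through four further variants of Partition & add $k$ items and perturb\\
\bottomrule
\end{tabularx}
\caption{The ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{tab:compare}
\end{table}

\section{Technical Overview}

We have to turn a formula with $M$ clauses into $\Oh(M)$ items of about $M/k$ bits each. A formula is satisfiable exactly if one can choose a literal in each clause so that no two choices contradict each other. This is easily written as a Subset Sum problem on vectors, with a coordinate for each clause and for each contradicting pair: some of the vectors must add up to the all-ones vector. But this equation has $\Theta(M)$ coordinates, far more than one bin can check.

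We therefore never check it directly. We send the solution to bin $k$ and check its \emph{complement}. Split the clauses into $k-1$ groups, and start with the vectors of all literals of group $\ell$ in bin $\ell$. When a chosen literal leaves for bin $k$, we refill the coordinates of its contradicting pairs with unit vectors. The resulting sum in bin $\ell$ does not depend on the choice, and it has only $\Oh(M/k)$ nonzero entries. If the first $k-1$ bins have these sums, then bin $k$ holds the all-ones vector automatically. Concretely, two contradicting literals cannot both leave, because they would need the same unit vector as a refill.

It remains to replace vectors by integers. We do this with a linear map, so every solution survives. To avoid false solutions, it suffices that the map distinguishes each of the $k-1$ sparse targets from every other subset sum. One counter per target detects entries outside its support, and $\Oh(M/k)$ digits in base~4 record the entries inside.

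\paragraph{Relation to earlier work}
The encoding by contradicting pairs and the reading of vectors as numbers go back to Karp~\cite{Karp}, and slack items are a textbook device~\cite[Section 34.5.5]{CLRS}. Jansen et al.~\cite{JKMS} also pass through a vector problem. From~\cite{BDW} we keep the split into $k-1$ clause groups and one extra bin, the use of counters to keep items out of bins, and the greedy reuse of digit positions. Digit positions are already shared between machines in~\cite{CJZ}. The two tricks in Section~\ref{sec:bp} are folklore, and the first of them also appears in~\cite[Section 8]{BDW}. Our contribution is to check the complement of the solution and to compress by a linear map that depends only on the supports of the targets. Together, these steps replace the communication gadgets of~\cite{BDW} and their analysis.

\paragraph{Organisation of the paper}
Section~\ref{sec:prelim} states the form of ETH that we use. Section~\ref{sec:main} constructs and compresses the vectors. Section~\ref{sec:bp} passes to \BP{} and proves Theorem~\ref{thm:main}.

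\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Parts of a partition may be empty. For a finite set $U$, the \emph{support} of $y\in\N^U$ is $\{u\in U: y[u]\neq0\}$, and $e_u$ is the unit vector of coordinate $u$. A 3-CNF formula is a conjunction of clauses, each a nonempty set of at most three literals. We call it \emph{sparse} if every literal lies in at most two clauses.

\paragraph{Hardness Assumption}
ETH~\cite{IP} asserts that, for some $\varepsilon>0$, 3-SAT on $N$ variables has no $\Oh(2^{\varepsilon N})$-time algorithm. We use the Sparsification Lemma~\cite{IPZ} in its standard form~\cite[Theorem 14.4]{Book}: under ETH there is a $\gamma_0>0$ such that 3-SAT on $M$ clauses has no $\Oh(2^{\gamma_0M})$-time algorithm. Tovey's construction~\cite{Tovey} carries this over to sparse formulas.

\begin{lemma}\label{lem:sparse}
If ETH holds, then there is a $\gamma>0$ such that satisfiability of sparse 3-CNF formulas with $M$ clauses cannot be decided in time $\Oh(2^{\gamma M})$.
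\end{lemma}
\begin{proof}
If a variable has $r\ge2$ occurrences, replace them by new variables $v_1,\dots,v_r$ and force these to be equal with the clauses $\neg v_1\vee v_2,\dots,\neg v_r\vee v_1$. Doing this for every original variable preserves satisfiability, gives a sparse formula, and at most quadruples the number of clauses. Take $\gamma=\gamma_0/4$.
\end{proof}

\section{ETH-hardness of Partition with Targets}\label{sec:main}

We work with the following intermediate problem.

\begin{center}
\begin{tabularx}{0.95\textwidth}{@{}lX@{}}
\multicolumn{2}{@{}l}{\VP}\\
\textbf{Input:} & Items $x_1,\dots,x_m\in\N^U$, not necessarily distinct, and targets $t_1,\dots,t_k\in\N^U$ with the same \emph{total} $\sigma=\sum_j x_j=\sum_\ell t_\ell$.\\
\textbf{Question:} & Can $[m]$ be partitioned into $I_1,\dots,I_k$ with $\sum_{j\in I_\ell}x_j=t_\ell$ for all $\ell\in[k]$?
\end{tabularx}
\end{center}

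\noindent
Such a partition is a \emph{solution}, and its parts are the \emph{bins}. An instance is \emph{scalar} if $|U|=1$.

\begin{definition}
Let $s\ge1$ be an integer. An instance is \emph{$s$-local} if all entries of $\sigma$ are at most $3$, the supports of $t_1,\dots,t_{k-1}$ have size at most $s$, and each coordinate lies in at most two of these supports.
\end{definition}

Note that the support of the last target $t_k$ is unrestricted.

\subsection{From Formulas to Vectors}

\begin{lemma}\label{lem:vectors}
Let $k\ge2$. From a sparse 3-CNF formula $\varphi$ with $M\ge1$ clauses one can compute in polynomial time an $s$-local instance of \VP{} that has a solution if and only if $\varphi$ is satisfiable, where $s=7\lceil M/(k-1)\rceil$, $m\le 6M$, and $|U|\le4M$.
\end{lemma}

\begin{proof}
\textbf{Construction.}
Let $C_1,\dots,C_M$ be the clauses. An \emph{occurrence} is a pair $(i,\lambda)$ with $\lambda\in C_i$. A \emph{conflict} is a set of two occurrences whose literals are negations of each other. Let $F$ be the set of conflicts and let $U=[M]\uplus F$. The items are
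\[
z(i,\lambda)=e_i+\sum_{f\in F:\,(i,\lambda)\in f}e_f\quad\text{for each occurrence }(i,\lambda),
\qquad\text{and}\qquad e_f\quad\text{for each }f\in F.
\]
Partition $[M]$ into groups $G_1,\dots,G_{k-1}$ of size at most $\lceil M/(k-1)\rceil$. The targets are
\[
t_\ell=\sum_{i\in G_\ell}\Bigl(-e_i+\sum_{\lambda\in C_i}z(i,\lambda)\Bigr)\quad\text{for }\ell\in[k-1],
\qquad\text{and}\qquad t_k=\sum_{u\in U}e_u .
\]
They are nonnegative because clauses are nonempty. Their sum equals the sum of all items, because the terms $-e_i$ cancel the terms $e_i$ of $t_k$.

\medskip\noindent\textbf{Correctness.}
In any solution, bin $k$ sums to the all-ones vector. By coordinate $i$, it contains an item $z(i,\lambda_i)$ for each $i\in[M]$. By the coordinates in $F$, no two of the occurrences $(i,\lambda_i)$ form a conflict. So $\lambda_1,\dots,\lambda_M$ can be made true simultaneously, and $\varphi$ is satisfiable.

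Conversely, fix a satisfying assignment and choose a true literal $\lambda_i$ in each clause $C_i$. For each $\ell\in[k-1]$ and $i\in G_\ell$, put into bin $\ell$ the items $z(i,\lambda)$ with $\lambda\ne\lambda_i$ and the items $e_f$ with $(i,\lambda_i)\in f$. No item $e_f$ is used twice, since only one of the two literals of a conflict is true. The items $e_f$ used for clause $i$ add up to $z(i,\lambda_i)-e_i$, so bin $\ell$ sums to $t_\ell$. Put all remaining items into bin $k$. They sum to $\sigma-t_1-\dots-t_{k-1}=t_k$.

\medskip\noindent\textbf{Parameters of the reduction.}
There are at most $3M$ occurrences, and each lies in at most two conflicts because $\varphi$ is sparse. Hence $|F|\le3M$, $m\le6M$, and $|U|\le4M$. We have $\sigma[i]=|C_i|\le3$ for $i\in[M]$ and $\sigma[f]=3$ for $f\in F$. For $\ell<k$, the support of $t_\ell$ contains only indices $i\in G_\ell$ and conflicts that involve their clauses. So it has size at most $7|G_\ell|\le s$. An index lies in at most one of these supports, and a conflict in at most two.
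\end{proof}

\subsection{From Vectors to Integers}

\begin{lemma}\label{lem:compress}
From an $s$-local instance of \VP{} one can compute, in time polynomial in $s$ and the input length, a scalar instance with the same number of items, the same solutions, and total $S<16^s(3|U|+1)^k$.
\end{lemma}

\begin{proof}
\textbf{Construction.}
For $\ell\in[k-1]$, let $U_\ell$ be the support of $t_\ell$. Each coordinate shares one of these sets with fewer than $2s$ other coordinates. Greedy colouring therefore gives a map $p\colon U\to\{0,\dots,2s-1\}$ that is injective on every $U_\ell$. Let $B=3|U|+1$ and define the linear maps
\begin{equation}\label{eq:h}
c_\ell(y)=\sum_{u\in U\setminus U_\ell}y[u],\qquad
g(y)=\sum_{u\in U}4^{p(u)}\,y[u],\qquad
h(y)=B^{k-1}g(y)+\sum_{\ell=1}^{k-1}B^{\ell-1}c_\ell(y).
\end{equation}
The scalar instance has items $h(x_1),\dots,h(x_m)$, targets $h(t_1),\dots,h(t_k)$, and total $S=h(\sigma)$.

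\medskip\noindent\textbf{Correctness.}
By linearity, every solution of the given instance solves the scalar one. Conversely, let $I_1,\dots,I_k$ solve the scalar instance and put $y_\ell=\sum_{j\in I_\ell}x_j$, so that $h(y_\ell)=h(t_\ell)$.

Fix $\ell\in[k-1]$. Both $y_\ell$ and $t_\ell$ are entrywise at most $\sigma$, so they lie in $\{0,1,2,3\}^U$. For every $y$ in this set, the counters $c_1(y),\dots,c_{k-1}(y)$ lie in $\{0,\dots,B-1\}$, and hence $h(y)$ determines the counters and $g(y)$. It follows that $c_\ell(y_\ell)=c_\ell(t_\ell)=0$ and $g(y_\ell)=g(t_\ell)$. The first equation says that $y_\ell$ vanishes outside $U_\ell$. The second then reads
\[
\sum_{u\in U_\ell}4^{p(u)}\,y_\ell[u]=\sum_{u\in U_\ell}4^{p(u)}\,t_\ell[u].
\]
Since $p$ is injective on $U_\ell$, both sides are expansions in base $4$, and so $y_\ell=t_\ell$. As this holds for all $\ell\in[k-1]$, we also get $y_k=\sigma-t_1-\dots-t_{k-1}=t_k$.

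\medskip\noindent\textbf{Parameters of the reduction.}
We have $g(\sigma)\le(B-1)16^s$, so $S<B^{k-1}(g(\sigma)+1)\le16^sB^k$.
\end{proof}

\section{From Partition with Targets to Bin Packing}\label{sec:bp}

\begin{lemma}\label{lem:bp}
From a scalar instance of \VP{} with $m$ items, $k\ge2$ targets, and total $S$ one can compute in polynomial time an equivalent instance of \BP{} with $n=m+k$ distinct positive items and capacity $T<2n^2(S+1)$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_m$ be the items and $b_1,\dots,b_k$ the targets. Put $R=2S+1$ and add the items $a_{m+\ell}=R-b_\ell$ for $\ell\in[k]$. Each new item exceeds $R/2$, and all $n$ items sum to $kR$. So in any packing into $k$ bins of capacity $R$, every bin is full and holds exactly one new item. The old items packed with $a_{m+\ell}$ then sum to $b_\ell$, which gives a solution. Conversely, adding $a_{m+\ell}$ to bin $\ell$ of a solution gives such a packing.

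Now replace each $a_j$ by $a_j'=n^2a_j+j$ and let $T=n^2(R+1)-1$. Since $n\ge2$, we have $1+\dots+n<n^2$. Hence the $a'_j$ are positive and distinct, and every $I\subseteq[n]$ satisfies $\sum_{j\in I}a'_j\le T$ if and only if $\sum_{j\in I}a_j\le R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma$ from Lemma~\ref{lem:sparse}, let $\delta=\gamma/63$, and fix any $k\ge2$. Lemmas~\ref{lem:vectors}, \ref{lem:compress}, and~\ref{lem:bp} turn a sparse formula with $M$ clauses, in polynomial time, into an equivalent instance of \BP. Since $s=7\lceil M/(k-1)\rceil\le14M/k+7$, this instance has
\[
n\le6M+k\qquad\text{and}\qquad T<2n^2\cdot16^s(12M+1)^k\le 2^{56M/k}\cdot2^{29}n^2(12M+1)^k .
\]
As $k$ is fixed, an $\Oh(2^{\delta n}T^{\delta k})$-time algorithm for \BP{} would decide the formula in time $2^{6\delta M}\cdot2^{56\delta M}\cdot M^{\Oh(1)}=\Oh(2^{\gamma M})$. This contradicts Lemma~\ref{lem:sparse}.
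\end{proof}

\section{Conclusion and Future Work}

The tight ETH-based bound for Bin Packing follows from a textbook encoding of satisfiability, once the bins check the complement of a solution and the vectors are compressed linearly. Our reduction loses a constant factor in the exponent, in part because a conflict between two groups occupies a digit in both of their bins. It therefore does not address the question raised in~\cite{BDW} of whether the Strong Exponential Time Hypothesis excludes time $2^{o(n)}T^{k-1-\varepsilon}$.

\end{document}
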